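\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}
\title[Minimal exponent, critical charts, and Hessians]
{Minimal exponent, critical charts, and Hessians\\
of a hypersurface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the valuative upper bound for the log canonical threshold
remains true for the minimal exponent, provided that the valuation
comes from a degenerating chart centered at a critical point of a
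deformation.
It follows that a divisor with numerical data $(N,\nu)$ bounds the
minimal exponent by $\nu/N$ whenever its graded ring is algebraic over
the part of degree less than $N$.
This gives a criterion for Lichtin's formula to hold on a given
resolution.
For isolated singularities we also prove a {\L}ojasiewicz inequality
between the Hessian at a critical point of a deformation and the
distance to the other critical values, with the width of the spectrum
as exponent.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Let $f$ be a nonzero polynomial in $n$ variables with $f(0)=0$ and
$df(0)=0$, and let $b_f(s)$ be its $b$-function at the origin.
The minimal exponent $\ta_f$ is the smallest root of $b_f(-s)/(1-s)$,
see [12].
For an isolated singularity it is the smallest number in the spectrum.
In general $\min(\ta_f,1)$ is the log canonical threshold, i.e.\ the
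first jumping coefficient of the multiplier ideals, see [5], [8].
(The relation between the other jumping coefficients and the roots is
studied in [15].)
So we have
$$
\min(\ta_f,1)=\min{}_E\,\nu_E/N_E.
\leqno(0.1)
$$
Here $E$ runs over the prime divisors over $\bC^n$ whose center
contains $0$, $N_E=\ord_Ef$, and $\nu_E-1$ is the order of
$dx_1\wedge\cdots\wedge dx_n$ along $E$.

This formula does not determine $\ta_f$ if $\ta_f>1$, which is the case
of rational singularities [12].
B.~Lichtin [8] asked whether $\ta_f$ is the minimum of the $\nu_E/N_E$
over the exceptional divisors of an embedded resolution.
J.~Koll\'ar [5] observed that this minimum depends on the resolution.
M.~Musta\c{t}\u{a} and M.~Popa [11] proved that it is a lower bound for
$\ta_f$, see (1.1.4).
The problem is then to recognize the divisors which give upper bounds.
By Q.~Chen, B.~Dirks, and M.~Musta\c{t}\u{a} [2], the monomial
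valuations centered at a singular point do.
There is also a cohomological description of $\ta_f$ by logarithmic
forms on a resolution [3].

We give an upper bound which needs no monomial structure.
A power series is called algebraic if it is algebraic over the
polynomial ring.
Put $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$.
The following is proved in 1.4.

\medskip\noindent
{\bf Theorem~1.}
{\it Let $F(x,t)$ and the components of
$\Phi(y,t)=(\Phi_1,\dots,\Phi_n)$ be algebraic power series with
$F(x,0)=f(x)$ and $\Phi(0,0)=0$.
Let $N$ be a positive integer, and assume

\noindent
$(a)\,\,\,F(\Phi(y,t),t)\in t^N(y_1,\dots,y_n)^2$,

\noindent
$(b)\,\,\,\det(\partial\Phi_i/\partial y_j)(0,t)$ has finite order $A$
in $t$.

\noindent
Then $\ta_f\le A/N$.}

\medskip
We call $(F,\Phi)$ a {\it critical chart} for $f$.
For small $t\ne0$ the map $\Phi(\,\cdot\,,t)$ gives local coordinates at
a critical point of $F(\,\cdot\,,t)$, and these coordinates may
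degenerate nonlinearly as $t\to0$.
The singularities need not be isolated, and no nondegeneracy is
assumed.
The bound of [2] is the case $F=f$, $\Phi_i=t^{w_i}y_i$.
The theorem becomes false if the square is omitted in $(a)$, see 1.5.

Let $E$ be a prime divisor over $\bC^n$.
The graded ring $\Gr_E\bC[x]$ of the valuation $\ord_E$ is a domain of
transcendence degree $n$.
Let $\kappa_E$ be the least integer $k$ such that it contains $n$
algebraically independent homogeneous elements of degree $\le k$.
This number does not depend on $f$.
From Theorem~1 we deduce (see 2.2):

\medskip\noindent
{\bf Theorem~2.}
{\it For any prime divisor $E$ over $\bC^n$ whose center contains $0$,
we have
$$
N_E\le\max(\kappa_E,\,\nu_E/\ta_f).
$$
Equivalently, $\ta_f\le\nu_E/N_E$ if $N_E>\kappa_E$.}

\medskip
Together with the lower bound of [11], this gives

\medskip\noindent
{\bf Corollary~1.}
{\it Assume $f$ is reduced, and take an embedded resolution as in
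{\rm(1.1.4)}.
If the minimum of the $\nu_E/N_E$ over its exceptional divisors is
attained by a divisor with $N_E>\kappa_E$, then this minimum is equal to
$\ta_f$.}

\medskip
In 2.4 we apply this to singularities whose projective tangent cone is
singular along a smooth subvariety, which need not be a complete
intersection.

Assume now that $f$ has an isolated singularity with Milnor number
$\mu\ge2$, and let $F_b$, $b\in(\bC^r,0)$, be a holomorphic deformation
of $f$.
For small $b$, the function $F_b$ has $\mu$ critical points near $0$,
counted with multiplicity.
If $p$ is one of them, let $\Hess(b,p)$ be the Hessian determinant of
$F_b$ at $p$, and let $\delta(b,p)$ be the distance from $F_b(p)$ to the
nearest of the other $\mu-1$ critical values.
Thus $\delta(b,p)=0$ if $p$ is degenerate.
In this situation the distance between critical values can take the
place of a chart (see 3.4--5):

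\medskip\noindent
{\bf Theorem~3.}
{\it There is $c>0$ such that, for all $(b,p)$ sufficiently near
$(0,0)$,
$$
|\Hess(b,p)|\ge c\,\delta(b,p)^{\,n-2\ta_f}.
$$
If $f$ is semi-weighted homogeneous, the exponent cannot be lowered for
the deformation by linear functions.}

\medskip
By the symmetry of the spectrum, $n-2\ta_f$ is the difference between
the largest and the smallest spectral numbers.
In the homogeneous case the inequality is global (see 3.6):

\medskip\noindent
{\bf Corollary~2.}
{\it Let $f$ be homogeneous of degree $d\ge3$ with an isolated
singularity.
There is $c>0$ such that $|\Hess|\ge c\,\delta^{\,n(d-2)/d}$ at every
critical point of every polynomial whose part of highest degree is $f$.}

\medskip
Theorem~3 is in the spirit of V.I.~Arnold's problem on uniform estimates
of oscillatory integrals, see [1].
We deduce it from the restriction theorem for the minimal exponent, by
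computing one period on the total space of a one-parameter deformation.

These results fall short of a complete analogue of (0.1).
We have not been able to decide whether $\ta_f$ is always the infimum of
the $A/N$ in Theorem~1, or whether the exponent in Theorem~3 is always
optimal for the versal deformation.
They also concern only the first root, and do not address the strong
monodromy conjecture, for which see [4] and the references there.

In Sect.~1, we evaluate higher direct images of logarithmic forms on the
singular locus, and prove Theorem~1.
In Sect.~2, we construct critical charts from divisorial valuations, and
prove Theorem~2.
In Sect.~3, we study vanishing periods, and prove Theorem~3.

\bigskip\bigskip
\centerline{\bf 1. Logarithmic forms along the singular locus}

\bigskip\noindent
{\bf 1.1.~Minimal exponent.}
Let $h$ be a nonzero regular function on a smooth complex variety $X$,
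let $D$ be its divisor, and let $x\in D$.
We define $\ta_{h,x}$ by the local $b$-function as in the introduction,
with $\ta_{h,x}=+\infty$ if $D$ is smooth at $x$.
It depends only on the analytic germ of $h$.
We have $\ta_{h,x}\le\ta_{h,x'}$ for $x'\in D$ in a Zariski neighborhood
of $x$, since $b_{h,x'}(s)$ divides $b_{h,x}(s)$ there.

Let $F_p\cO_X(*D)$ be the Hodge filtration, indexed so that $F_{-1}=0$.
If $D$ is reduced, then $F_p\cO_X(*D)\subset\cO_X((p+1)D)$, see [12].
We will use the following known results.

\medskip\noindent
(1.1.1)\,\, The minimal exponent of a sum of two functions in disjoint
sets of variables is the sum of their minimal exponents, see [13], [11].

\medskip\noindent
(1.1.2)\,\, If $S\subset X$ is a smooth hypersurface through $x$ and
$h|_S\ne0$, then $\ta_{h|_S,x}\le\ta_{h,x}$, see [11], Thm.~E.

\medskip\noindent
(1.1.3)\,\, If $\ta_{h,x}\ge p+1$ with $p\in\bN$, then $D$ is reduced
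and $F_p\cO_X(*D)=\cO_X((p+1)D)$ near $x$, see [12], [11].

\medskip\noindent
(1.1.4)\,\, Assume $D$ is reduced.
Take an embedded resolution over a neighborhood of $x$ which is an
isomorphism outside $D$, and for which the proper transform of $D$ is
smooth.
Shrink the neighborhood so that the centers of all the exceptional
divisors $E$ contain $x$.
Then $\ta_{h,x}\ge\min_E\nu_E/N_E$, see [11], Cor.~D.

\medskip\noindent
{\bf 1.2.~Evaluation on the singular locus.}
Assume $D$ is reduced, and put $m=\dim X$.
Let $\pi:(\tX,\tD)\to(X,D)$ be an embedded resolution which is an
isomorphism outside $D$, where $\tD=\pi^{-1}(D)_{\rm red}$.
The direct image of the logarithmic de Rham complex of $(\tX,\tD)$ with
the stupid filtration is canonically isomorphic to the filtered de Rham
complex of $(\cO_X(*D),F)$, see [14], Thm.~1, and [10], Sect.~6.
Write $F_p$ for $F_p\cO_X(*D)$.
Taking the top cohomology sheaf of a graded piece, we get
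$$
R^p\pi_*\Omega_{\tX}^{m-p}(\log\tD)=
\frac{\Omega_X^m\otimes F_p}
{\Omega_X^m\otimes F_{p-1}+d(\Omega_X^{m-1}\otimes F_{p-1})}.
\leqno(1.2.1)
$$
This isomorphism commutes with \'etale base change.

Let $\Sigma=\Sing D$ with the reduced structure.
For a regular $(m-1)$-form $\theta$ we have
$$
d(\theta/h^p)=(h\,d\theta-p\,dh\wedge\theta)/h^{p+1},
$$
and the numerator vanishes on $\Sigma$.
Since $F_{p-1}\subset\cO_Xh^{-p}$, the inclusion
$F_p\subset\cO_Xh^{-p-1}$ induces a morphism
$$
\rho_D:R^p\pi_*\Omega_{\tX}^{m-p}(\log\tD)\to
\Omega_X^m((p+1)D)\otimes_{\cO_X}\cO_{\Sigma}.
\leqno(1.2.2)
$$
It commutes with \'etale base change.
By (1.1.3) it is surjective near $x$ if $\ta_{h,x}\ge p+1$.

The source of $\rho_D$ can be pulled back by a generically finite
morphism, whereas the sections of $\Omega_X^m\otimes F_p$ need not
remain in $F_p$ after pull-back.
This gives the following estimate.

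\medskip\noindent
{\bf 1.3.~Proposition.}
{\it Let $\Psi:Y\to X$ be a morphism of smooth varieties of dimension
$m$, and let $y\in Y$, $x=\Psi(y)$.
Let $J$ be the Jacobian of $\Psi$ in local coordinates.
Let $h$ be a function on $X$ with $h(x)=0$ and $\ta_{h,x}\ge p+1$, where
$p\in\bN$.
Let $C\subset Y$ be a smooth curve through $y$, and let $t\in\cO_{Y,y}$
restrict to a local parameter of $C$.
Assume that $\Psi^*h$ is divisible by $t^N$ with $N\ge1$, that $\Psi^*h$
and all its first derivatives vanish on $C$, and that $J|_C\ne0$.
Then}
$$
\ord_y(J|_C)\ge(p+1)(N-1).
$$

\medskip\noindent
{\it Proof.}
We shrink $X$ and $Y$ around $x$ and $y$ when necessary.
By (1.1.3), the divisor $D$ of $h$ is reduced.
Put $D'=\Psi^{-1}(D)_{\rm red}$, and let $h'$ be a reduced equation of
$D'$.
Then
$$
\Psi^*h=wh'\quad\text{with}\quad w\in t^{N-1}\cO_{Y,y}.
$$
Let $U=\{J\ne0\}$ be the \'etale locus of $\Psi$.
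The function $\Psi^*h$ is reduced on $U$, and hence $w$ is invertible
on $U$.
So $C\cap U$ is contained in $\Sing D'$, and so is its closure $C$.

Take $\pi$ as in 1.2, and let $Y_1$ be the closure of $U\times_X\tX$ in
$Y\times_X\tX$.
The morphism $Y_1\to Y$ is proper, and is an isomorphism outside $D'$.
Over $U$, the variety $Y_1$ is smooth and the inverse image of $D'$ has
simple normal crossings.
Resolve this pair without changing its simple normal crossing locus,
see [6], Thm.~10.45.
We get an embedded resolution $\pi':(\tY,\tD')\to(Y,D')$ together with a
morphism $\tY\to\tX$ over $\Psi$, such that $\pi'$ is the base change of
$\pi$ over $U$.
The pull-back of logarithmic forms gives
$$
\Psi^*:\Psi^{-1}R^p\pi_*\Omega_{\tX}^{m-p}(\log\tD)\to
R^p\pi'_*\Omega_{\tY}^{m-p}(\log\tD').
$$

Let $\omega$, $\omega'$ be local generators of $\Omega_X^m$,
$\Omega_Y^m$ with $\Psi^*\omega=J\omega'$.
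Since $\rho_D$ is surjective near $x$, there is a local section $\eta$
with $\rho_D(\eta)=\omega/h^{p+1}$.
We can write
$$
\rho_{D'}(\Psi^*\eta)=u\,\omega'/h'^{\,p+1},
$$
where $u$ is a regular function on $\Sing D'$ near $y$.
Over $U$ we have $\rho_{D'}(\Psi^*\eta)=\Psi^*\rho_D(\eta)$ by \'etale
base change.
Thus $J=u\,w^{p+1}$ on $C\cap U$, and hence on $C$.
Since $u|_C$ is regular at $y$ and $\ord_y(w|_C)\ge N-1$, the assertion
follows.

\medskip\noindent
{\bf 1.4.~Proof of Theorem~1.}
Proposition~1.3 loses the fractional part of the minimal exponent, and
has $N-1$ in place of $N$.
We remove these losses by the tensor power trick and a ramified base
change.
For positive integers $j,k$, take $k$ copies $x^{(i)}$, $y^{(i)}$ of the
variables, and put
$$
\aligned
h(x^{(1)},\dots,x^{(k)},t)&=\hbox{$\sum_{i=1}^k$}\,F(x^{(i)},t^j),\\
\Psi(y^{(1)},\dots,y^{(k)},t)&=
(\Phi(y^{(1)},t^j),\dots,\Phi(y^{(k)},t^j),t).
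\endaligned
$$
The algebraic power series form the henselization of the local ring at
the origin.
So $h$ is a regular function on an \'etale neighborhood $X$ of
$0\in\bC^{nk+1}$, and $\Psi$ is a morphism to $X$ from another such
neighborhood $Y$.

Restricting to $\{t=0\}$ and using (1.1.1--2), we get
$\ta_{h,0}\ge k\ta_f$.
Take $k$ with $k\ta_f\ge1$, and define $p$ by $p+1=[k\ta_f]$.
Let $C$ be the curve $\{y^{(1)}=\cdots=y^{(k)}=0\}$.
By $(a)$, the function $\Psi^*h$ is divisible by $t^{jN}$ and vanishes
to order at least $2$ along $C$.
By $(b)$, the restriction of the Jacobian of $\Psi$ to $C$ has order
$jkA$.
Thus Proposition~1.3 gives
$$
jkA\ge[k\ta_f]\,(jN-1).
$$
Dividing by $jk$ and letting $j,k\to\infty$, we get $A\ge\ta_fN$.
This completes the proof of Theorem~1.

\medskip\noindent
{\bf 1.5.~Remark.}
It is not enough in $(a)$ that $F(\Phi,t)\in t^N(y_1,\dots,y_n)$.
Let $f$ be homogeneous of degree $d$ with an isolated singularity, where
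$2\le d<n$.
Then $\ta_f=n/d$.
Near a nonzero point of $\{f=0\}$ take an algebraic local
parametrization $\phi(y)$ of $\bC^n$ with $f(\phi(y))=y_1$.
Put $F=f$ and
$$
\Phi(y,t)=t\,\phi(ty_1,y_2,\dots,y_n).
$$
Then $f(\Phi)=t^{d+1}y_1$ and $A=n+1$, but $(n+1)/(d+1)<n/d$.

\bigskip\bigskip
\centerline{\bf 2. Divisorial valuations}

\bigskip\noindent
{\bf 2.1.~The chart of a divisor.}
Let $\pi:X'\to\bC^n$ be a birational morphism with $X'$ smooth, and let
$E\subset X'$ be a prime divisor.
At a general point $e\in E$ take \'etale coordinates $(z,y')$, where
$y'=(y_2,\dots,y_n)$ and $E=\{z=0\}$.
The Jacobian of $\pi$ is $z^{\nu_E-1}$ times a unit.
Put
$$
\Phi(y,t)=\pi(t(1+y_1),y').
$$
Its components are algebraic power series, $\Phi(0,0)=\pi(e)$, and
$$
\ord_t\det(\partial\Phi_i/\partial y_j)(0,t)=\nu_E.
\leqno(2.1.1)
$$
If $g\in\bC[x]$ has order $k$ along $E$, then
$\pi^*g=z^k\gamma(y')+O(z^{k+1})$ with $\gamma\ne0$.
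Sending the class of $g$ to $z^k\gamma$ embeds $\Gr_E\bC[x]$ into
$\bC(E)[z]$.
We have
$$
g(\Phi(y,t))=t^k\,\widetilde g(y,t)\quad\text{with}\quad
\widetilde g(y,0)=(1+y_1)^k\gamma(y').
\leqno(2.1.2)
$$

\medskip\noindent
{\bf 2.2.~Proof of Theorem~2.}
Put $N=N_E$, and assume $N>\kappa_E$.
There are polynomials $g_1,\dots,g_n$ of orders $k_i<N$ along $E$ whose
initial forms $z^{k_i}\gamma_i$ are algebraically independent.
The Jacobian of these forms with respect to $(z,y')$ is nonzero and
homogeneous in $z$.
Since $e$ is general, it follows from (2.1.2) that the differentials
$d_y\widetilde g_i(0,0)$ are linearly independent.

Write $f(\Phi)=t^N\widetilde f$.
By Cramer's rule there are algebraic power series
$c_0(t),\dots,c_n(t)$ such that
$$
\widetilde f-c_0(t)-\hbox{$\sum_{i=1}^n$}\,c_i(t)\,\widetilde g_i
\in(y_1,\dots,y_n)^2.
$$
Put
$$
F(x,t)=f(x)-c_0(t)\,t^N-
\hbox{$\sum_{i=1}^n$}\,c_i(t)\,t^{N-k_i}g_i(x).
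$$
Then $F(x,0)=f(x)$ because $0\le k_i<N$, and
$F(\Phi(y,t),t)\in t^N(y_1,\dots,y_n)^2$.
For small $t\ne0$ the point $\Phi(0,t)$ is a critical point of
$F(\,\cdot\,,t)$ with critical value $0$.
So $x'=\pi(e)$ is a singular point of the divisor of $f$, and $(F,\Phi)$
is a critical chart at $x'$.
By Theorem~1 and (2.1.1) we get $\ta_{f,x'}\le\nu_E/N$.
Since $x'$ is a general point of the center of $E$, which contains $0$,
we have $\ta_f\le\ta_{f,x'}$ by 1.1.
This proves Theorem~2.
Corollary~1 follows from it and (1.1.4).

\medskip\noindent
{\bf 2.3.~Remark.}
The condition $N_E>\kappa_E$ cannot be weakened to $N_E\ge\kappa_E$.
Take $f$ as in 1.5, blow up the origin, and then blow up the
intersection of the exceptional divisor with the proper transform of
$\{f=0\}$.
For the new divisor $E$ we have $\nu_E/N_E=(n+1)/(d+1)<\ta_f$.
The initial forms of $x_1,\dots,x_n$ and $f$ generate a ring of
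transcendence degree $n$, and hence $\kappa_E\le N_E$.

\medskip\noindent
{\bf 2.4.~Example.}
Let $f=f_d+f_{d+jm}$, where the $f_i$ are homogeneous of degree $i$, and
$n\ge2$, $m\ge2$, $j\ge1$.
Assume the following.

\smallskip\noindent
(i) The singular locus $Z$ of $\{f_d=0\}\subset\bP^{n-1}$ is nonempty,
smooth, and irreducible, of codimension $c$ in $\bP^{n-1}$.

\noindent
(ii) The form $f_d$ vanishes to order $m$ along $Z$, and the induced
form $Q$ of degree $m$ on the normal bundle has an isolated singularity
on each fiber.

\noindent
(iii) The restriction of $f_{d+jm}$ to $Z$ defines a smooth (possibly
empty) divisor.

\smallskip\noindent
Then $f$ has an isolated singularity at $0$, and
$$
\ta_f=\min\Bigl(\frac nd,\,\frac{n+jc}{d+jm}\Bigr).
\leqno(2.4.1)
$$

Indeed, let $E_0$ be the exceptional divisor of the blow-up of the
origin.
For $0\le i<j$, let $Z_i$ be the intersection of $E_i$ with the proper
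transform of the cone over $Z$, and let $E_{i+1}$ be obtained by blowing
up $Z_i$.
Then $N_{E_i}=d+im$ and $\nu_{E_i}=n+ic$.
For $i\ge1$, the divisor $E_i$ is created as a $\bP^c$-bundle over $Z$
with fiber coordinates $(u_1:\cdots:u_c:z)$, and it meets $E_{i-1}$
along $\{z=0\}$.
The proper transform of $\{f=0\}$ cuts out on $E_i$ the hypersurface
$$
\{Q(u)=0\}\,\,\,\text{if}\,\,\,i<j,\qquad
\{Q(u)+z^mf_{d+jm}|_Z=0\}\,\,\,\text{if}\,\,\,i=j.
$$
By (ii) and (iii), the first is smooth outside $Z_i=\{u=0\}$, the second
is smooth, and both are transversal to $\{z=0\}$.
So we have an embedded resolution as in (1.1.4), which is an isomorphism
outside the origin.
The sequence $\nu_{E_i}/N_{E_i}$ is monotone, and hence its minimum is
attained at $i=0$ or $i=j$.

We have $\kappa_{E_0}=1<d$.
For $E_j$, the coordinates $x_l$ which do not vanish on $Z$ give $n-c$
algebraically independent elements of degree $1$.
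By (ii), the conormal bundle of $Z$ is generated by the partial
derivatives of $f_d$ of order $m-1$.
Choose $c$ of them which generate it generically.
They have order $d-m+1+j$ along $E_j$, and their initial forms are
independent linear forms in $u$.
So $\kappa_{E_j}\le d-m+1+j<N_{E_j}$, and (2.4.1) follows from
Corollary~1.

\bigskip\bigskip
\centerline{\bf 3. Hessians and critical values}

\bigskip\noindent
{\bf 3.1.~Periods.}
In this section we work with holomorphic germs.
By finite determinacy, (1.1.2) holds for them when both singularities
are isolated.

Let $G$ be a holomorphic germ with an isolated singularity, $\omega$ a
holomorphic form of top degree, and $\Gamma(u)$ a horizontal family of
cycles of middle dimension in the Milnor fibers $\{G=u\}$.
By B.~Malgrange [9] and A.N.~Varchenko [16] (see also [1]), the period
has a convergent expansion in the $u^{\alpha-1}(\log u)^k$ with
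$\alpha\ge\ta_G$.
In particular, on any sector of bounded angle and for any $\eta>0$,
$$
\int_{\Gamma(u)}\omega/dG=O(|u|^{\ta_G-1-\eta}).
\leqno(3.1.1)
$$

Assume $f$ has an isolated singularity with $\mu\ge2$.
Let $F(x,t)$ be a one-parameter holomorphic deformation of $f$.
Assume that the critical values $c_1(t),\dots,c_\mu(t)$, counted with
multiplicity, are holomorphic in $t$, that $c_1(t)=F(p(t),t)$ for a
holomorphic family of critical points $p(t)$, and that $c_i\ne c_1$ for
$i>1$.
Then $p(t)$ is nondegenerate for small $t\ne0$.
Let $H(t)$ be the Hessian determinant at $p(t)$, and put
$$
q=\ord_tH,\qquad N=\max{}_{i>1}\ord_t(c_i-c_1).
\leqno(3.1.2)
$$

\medskip\noindent
{\bf 3.2.~The vanishing period.}
Assume $c_1=0$ and $q$ is even.
For small positive numbers $r$ and $r'$, the discriminant of
$(x,t)\mapsto(F(x,t),t)$ meets the domain
$$
R=\{(s,t):0<|t|<r,\,\,|s|<r'|t|^N\}
$$
only along $\{s=0\}$.
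For $(s,t)\in R$ with $s\ne0$, let $\gamma(s,t)$ be the sphere in
$\{F(\,\cdot\,,t)=s\}$ which vanishes at $p(t)$.
Its class is defined up to a sign.
Put
$$
P(s,t)=\int_{\gamma(s,t)}dx_1\wedge\cdots\wedge dx_n/d_xF.
$$
By the Morse lemma with parameters, near a point $(0,t)\in R$ we have
$$
P=\pm\,s^{n/2-1}H(t)^{-1/2}\,\psi(s,t),
$$
where $\psi$ is holomorphic and $\psi(0,t)$ is a nonzero constant
depending only on $n$.
The period continues analytically outside the discriminant, and the
fibers of $R$ over the $t$-line are disks.
So $\psi$ extends to a single-valued holomorphic function on $R$.
In the coordinates $\sigma=s/t^N$ and $t$, the domain $R$ is the product
of a disk and a punctured disk.
Since $H^{-1/2}$ is $t^{-q/2}$ times a unit, we get a Laurent expansion
$$
P(s,t)=\pm\,s^{n/2-1}t^{-q/2}
\sum_{k\in\bN,\,l\in\bZ}a_{k,l}\,\sigma^kt^l
\quad\text{with}\quad a_{0,0}\ne0.
\leqno(3.2.1)
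$$

\medskip\noindent
{\bf 3.3.~Proposition.}
{\it With the notation of {\rm(3.1.2)}, we have $q\le(n-2\ta_f)N$.}

\medskip\noindent
{\it Proof.}
Subtracting $c_1(t)$ from $F$, we may assume $c_1=0$.
The substitution $t\mapsto t^j$ multiplies $q$ and $N$ by $j$.
If $j$ is even and sufficiently large, then after this substitution $q$
and $N$ are even, and
$$
\beta:=\frac1N-\frac q{2N}\notin\hbox{$\frac12$}\bZ.
\leqno(3.3.1)
$$
Under these conditions we will show
$$
\ta_f\le n/2+\beta.
\leqno(3.3.2)
$$
The proposition then follows by letting $j\to\infty$.

For $0<|\varepsilon|<r'/2$, consider the function of $n+1$ variables
$$
G(x,t)=F(x,t)-\varepsilon t^N.
$$
Its critical points lie on the curve $\{d_xF=0\}$, and on the branches
of this curve $G$ takes the values $c_i(t)-\varepsilon t^N$.
These are nonconstant for all but finitely many $\varepsilon$.
For such $\varepsilon$, the function $G$ has an isolated singularity,
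and (1.1.2) gives
$$
\ta_f\le\ta_G.
\leqno(3.3.3)
$$

We construct a cycle in $\{G=u\}$, where $u=-\varepsilon\tau^N$ with
$\tau$ small.
(It is a matching sphere in the sense of Picard--Lefschetz theory, see
[7], [1] for vanishing cycles.)
Let $t=\tau T$, where $T=e^{i\theta/N}$ and $0\le\theta\le2\pi$.
The slice of $\{G=u\}$ over $t$ is $\{F(\,\cdot\,,t)=s\}$ with
$$
s=-\varepsilon\tau^N(1-T^N),\qquad\sigma=\varepsilon(1-T^{-N}).
$$
So $(s,t)$ stays in $R$, and $s$ vanishes only at the two ends of the
arc.
The spheres $\gamma(s,t)$ can be chosen continuously along the arc so
that they shrink to a point at both ends.
Their union is an $n$-cycle $\Gamma(\tau)$ in $\{G=u\}$.
It can be taken in any given neighborhood of the origin if $\tau$ is
small enough, and its class is horizontal.

Let $I(\tau)$ be the integral of
$dx_1\wedge\cdots\wedge dx_n\wedge dt/dG$ over $\Gamma(\tau)$.
Up to a sign it is the integral of $P\,dt$ along the arc.
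By (3.2.1) we get
$$
I(\tau)=\pm(-\varepsilon)^{n/2-1}\,\tau^{N(n/2+\beta-1)}
\sum_{l\in\bZ}\tau^l\sum_{k\in\bN}a_{k,l}B_{k,l}\,\varepsilon^k,
\leqno(3.3.4)
$$
where
$$
B_{k,l}=\int(1-T^N)^{n/2-1}(1-T^{-N})^k\,T^{\,l-q/2}\,dT.
$$
Substitute $w=T^N$ in $B_{0,0}$.
Then $w$ runs once around the unit circle, starting from $1$, and
$$
B_{0,0}=\frac1N\oint(1-w)^{n/2-1}w^{\beta-1}dw=
\frac{e^{2\pi i\beta}-1}{N}\cdot
\frac{\Gamma(n/2)\,\Gamma(\beta)}{\Gamma(n/2+\beta)}.
$$
(For ${\rm Re}\,\beta>0$ this follows by contracting the circle to the
segment $[0,1]$, and in general by analytic continuation in $\beta$.)
So $B_{0,0}\ne0$ by (3.3.1).

Since also $a_{0,0}\ne0$, the Laurent series in $\tau$ in (3.3.4) has a
nonzero constant term if $\varepsilon$ is sufficiently small.
This series therefore does not tend to $0$ as $\tau\to0$.
Comparing with (3.1.1), we get $\ta_G\le n/2+\beta$.
Together with (3.3.3) this proves (3.3.2), and completes the proof of
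Proposition~3.3.

\medskip\noindent
{\bf 3.4.~Proof of the inequality in Theorem~3.}
Let $W$ be the analytic germ of the tuples $(b,p,c_2,\dots,c_\mu)$ such
that $p$ is a critical point of $F_b$ and $F_b(p),c_2,\dots,c_\mu$ are
the critical values of $F_b$, counted with multiplicity.
The functions $H=\Hess(b,p)$ and $d_i=c_i-F_b(p)$ are holomorphic on
$W$, and $\delta=\min_i|d_i|$.
Write $n-2\ta_f=k/l$ with integers $k\ge0$ and $l>0$.

Assume the inequality fails for every $c$ on every neighborhood of the
origin.
Then there is a sequence in $W^\circ=\{d_2\cdots d_\mu\ne0\}$ which
tends to the origin and along which all the $H^l/d_i^k$ tend to $0$.
The closure in $W\times\bC^{\mu-1}$ of the graph of these functions on
$W^\circ$ is an analytic set containing the origin.
By the curve selection lemma there is a holomorphic arc
$(\bC,0)\to(W,0)$, whose general point lies in $W^\circ$, such that
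$$
l\,\ord_tH>k\,\ord_td_i\quad\text{for all}\,\,i.
$$
The deformation induced on this arc satisfies the assumptions of 3.1,
and we have $q>(n-2\ta_f)N$ in the notation of (3.1.2).
This contradicts Proposition~3.3.

\medskip\noindent
{\bf 3.5.~Optimality of the exponent.}
Assume $f$ is semi-weighted homogeneous, with principal part $f_w$ of
degree $N$ for positive integral weights $w_i<N$.
Then $\ta_f=\sum_iw_i/N$, see [1].
For general $\xi\in\bC^n$, the function $f_w(y)-\sum_i\xi_iy_i$ has
$\mu$ nondegenerate critical points.
Their critical values are distinct, because the gradient of a critical
value with respect to $\xi$ is minus the corresponding critical point.
Put
$$
F(x,t)=f(x)-\hbox{$\sum_i$}\,\xi_it^{N-w_i}x_i.
$$
For $x_i=t^{w_i}y_i$ we have
$F=t^N\bigl(f_w(y)-\sum_i\xi_iy_i+O(t)\bigr)$.
So at each critical point $\delta$ has order $N$ in $t$, and the Hessian
has order $nN-2\sum_iw_i=(n-2\ta_f)N$.
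Thus the exponent cannot be lowered.
This completes the proof of Theorem~3.

\medskip\noindent
{\bf 3.6.~Proof of Corollary~2.}
Apply Theorem~3 to the deformation of $f$ by all polynomials of degree
less than $d$.
Here $\ta_f=n/d$.
Let $g$ be any polynomial whose part of highest degree is $f$.
It has exactly $\mu=(d-1)^n$ critical points, counted with multiplicity.
For $t$ small, the polynomial $t^dg(x/t)$ and all its critical points
lie in the range where Theorem~3 applies.
This rescaling multiplies $|\Hess|$ by $|t|^{n(d-2)}$ and $\delta$ by
$|t|^d$.
So the ratio $|\Hess|/\delta^{\,n(d-2)/d}$ is unchanged, and the
assertion follows.

\begin{thebibliography}{99}

\bibitem{1}
V.I.~Arnold, S.M.~Gusein-Zade, and A.N.~Varchenko,
Singularities of differentiable maps, Vol.~II, Birkh\"auser, 1988.

\bibitem{2}
Q.~Chen, B.~Dirks, and M.~Musta\c{t}\u{a},
The minimal exponent of cones over smooth complete intersection
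projective varieties, Rev. Roumaine Math. Pures Appl. 70 (2025).

\bibitem{3}
Q.~Chen and M.~Musta\c{t}\u{a},
A birational description of the minimal exponent, preprint, 2025.

\bibitem{4}
D.~Davis and R.~Yang,
Multivariate $V$-filtrations and the Strong Monodromy Conjecture for
hyperplane arrangements, arXiv:2605.25314.

\bibitem{5}
J.~Koll\'ar, Singularities of pairs,
Proc. Symp. Pure Math. 62, Part~1 (1997), 221--287.

\bibitem{6}
J.~Koll\'ar, Singularities of the minimal model program,
Cambridge Univ. Press, 2013.

\bibitem{7}
K.~Lamotke,
The topology of complex projective varieties after S.~Lefschetz,
Topology 20 (1981), 15--51.

\bibitem{8}
B.~Lichtin, Poles of $|f(z,w)|^{2s}$ and roots of the $B$-function,
Ark. Mat. 27 (1989), 283--304.

\bibitem{9}
B.~Malgrange,
Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee,
Lect. Notes in Math. 459, Springer, 1975, 98--119.

\bibitem{10}
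M.~Musta\c{t}\u{a} and M.~Popa, Hodge ideals,
Mem. Amer. Math. Soc. 262 (2019), no.~1268.

\bibitem{11}
M.~Musta\c{t}\u{a} and M.~Popa,
Hodge ideals for ${\mathbb Q}$-divisors, $V$-filtration, and minimal
exponent, Forum Math. Sigma 8 (2020), e19.

\bibitem{12}
M.~Saito, On $b$-function, spectrum and rational singularity,
Math. Ann. 295 (1993), 51--74.

\bibitem{13}
M.~Saito, On microlocal $b$-function,
Bull. Soc. Math. France 122 (1994), 163--184.

\bibitem{14}
M.~Saito,
Direct image of logarithmic complexes and infinitesimal invariants of
cycles, in: Algebraic cycles and motives, Vol.~2,
London Math. Soc. Lecture Note Ser. 344 (2007), 304--318.

\bibitem{15}
M.~Saito,
Multiplier ideals, $b$-function, and spectrum of a hypersurface
singularity, Compos. Math. 143 (2007), 1050--1068.

\bibitem{16}
A.N.~Varchenko,
Asymptotic Hodge structure in the vanishing cohomology,
Math. USSR Izv. 18 (1982), 469--512.

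\end{thebibliography}
\end{document}
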